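# A Short Proof of Denton's Formula for Orthogonal Idempotents in the 0-Hecke Algebra of the Symmetric Group

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of Denton's theorem that the powers of the diagram demipotents form a complete set of primitive orthogonal idempotents in $\mathbb{C}H_0(S_N)$. The proof passes through a simpler family of elements, and also settles Denton's conjecture that the word $(1,2,\ldots,N-1,\ldots,2,1)$ is universal.

## 1. Introduction

The $0$-Hecke algebra $\mathbb{C}H_0(S_N)$ is generated by $N-1$ idempotents satisfying the braid relations. Norton [No] determined its $2^{N-1}$ simple modules and their projective covers, but left open the problem of writing down a corresponding decomposition of the identity.

Denton solved this problem in [D1] and in Chapter 2 of his dissertation [D2]. To each string $D$ of $N-1$ signs he attached an element $C_D$, the *diagram demipotent*. His main theorem [D2, Theorem 2.4.7] says that the powers $C_D^N$ are primitive orthogonal idempotents with sum $1$, and factors each of them along the prefixes of $D$. Recursive constructions of idempotents were later given for $\mathcal J$-trivial monoids [DHST] and for $\mathcal R$-trivial monoids [BBBS]. These enforce orthogonality step by step and do not yield Denton's formula, for which we know of no proof besides the original.

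That proof has two stages. The first is the Sibling Rivalry Lemma, $C_{D+}C_{D-}=0$, whose harder case rests on a long expansion left to the reader. The second is a study of Jordan decompositions and eigenspaces, leading to a basis adapted to all of the idempotents.

We work instead with the *masked words* $U_D$, which Denton conjectured to be demipotent [D2, Conjecture 2.6.1]. For these elements, sibling rivalry amounts to a single commutation relation. It passes from a diagram to one of its children by the usual argument that Jucys–Murphy elements commute (see [AK]), and to the other child by a one-line commutator identity. The idempotents then split in two at each branching, so the second stage is not needed. Finally, $C_D$ differs from $U_D$ by a commuting factor which disappears on taking powers. We use only standard facts about reduced words, and none of the results of [D1, D2].

Section 2 fixes notation. Section 3 defines the two families and compares them. Section 4 proves the key lemma and the main result, Theorem 4.3. Section 5 records some consequences and remaining questions.

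## 2. Definitions and Background

Put $n=N-1$. The algebra $H=\mathbb{C}H_0(S_N)$ has generators $\pi_1,\ldots,\pi_n$ and relations:

- Idempotence: $\pi_i^2=\pi_i$,
- Commutation: $\pi_i\pi_j=\pi_j\pi_i$ for $|i-j|>1$,
- Braid relation: $\pi_i\pi_{i+1}\pi_i=\pi_{i+1}\pi_i\pi_{i+1}$.

It has a basis $\{\pi_\sigma \mid \sigma\in S_N\}$, where $\pi_\sigma$ is the product of the generators along any reduced word for $\sigma$. We abbreviate $\pi_1\pi_2\pi_1$ to $\pi_{121}$, and so on, and write $[u,v]=uv-vu$.

**Signed Generators.** Set $\pi_i^+=\pi_i$ and $\pi_i^-=1-\pi_i$. The $\pi_i^-$ obey the same three relations. For the braid relation, note that idempotents $a,b$ satisfy
$$(1-a)(1-b)(1-a)=1-a-b+ab+ba-aba .$$

**Longest Elements.** For an interval $P=\{s,\ldots,t\}$ and a sign $\epsilon$, let $w_P^\epsilon$ be the longest element in the generators $\pi_i^\epsilon$ with $i\in P$. We take $w_\emptyset^\epsilon=1$. The standard reduced word $(t)(t-1,t)\cdots(s,\ldots,t)$ and its reverse give
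$$
w_P^\epsilon=w_{P\setminus\{s\}}^\epsilon\,\pi_s^\epsilon\cdots\pi_t^\epsilon=\pi_t^\epsilon\cdots\pi_s^\epsilon\,w_{P\setminus\{s\}}^\epsilon. \tag{1}
$$

**Characters.** Each string of signs $E=e_1\cdots e_n$ defines an algebra morphism $\chi_E:H\to\mathbb{C}$, sending $\pi_i^\epsilon$ to $1$ if $\epsilon=e_i$ and to $0$ otherwise. We need one consequence of the triangularity that underlies Norton's work.

**Lemma 2.1.** *An idempotent of $H$ killed by every $\chi_E$ is zero.*

*Proof.* The product $\pi_i\pi_\sigma$ is either $\pi_\sigma$ or a longer basis element. So if the basis is ordered by length, left multiplication by any $h\in H$ is triangular. Each diagonal entry, as a function of $h$, is an algebra morphism sending the generators to $0$ or $1$, and is thus some $\chi_E$. An element killed by every $\chi_E$ is therefore nilpotent, and a nilpotent idempotent is zero. $\square$

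## 3. Diagram Demipotents and Masked Words

A *signed diagram* is a string of signs $D=d_1\cdots d_k$ with $0\le k\le n$. It is *full* if $k=n$. Its prefix of length $i$ is denoted $D_i$. If $k<n$, its *children* $D+$ and $D-$ are obtained by appending a sign. The *blocks* of $D$ are the maximal intervals of $\{1,\ldots,k\}$ on which the sign is constant.

**Definition 3.1** (Denton). Let $D$ have blocks $P_1,\ldots,P_j$ from left to right, with signs $\epsilon_1,\ldots,\epsilon_j$, and write $g_i=\pi_i^{d_i}$. The *diagram demipotent* and the *masked word* of $D$ are, respectively,
$$
\begin{aligned}
C_D&=\bigl(w_{P_1}^{\epsilon_1}\cdots w_{P_j}^{\epsilon_j}\bigr)\bigl(w_{P_j}^{\epsilon_j}\cdots w_{P_1}^{\epsilon_1}\bigr),\\
U_D&=(g_1\cdots g_k)(g_k\cdots g_1)=g_1\cdots g_{k-1}\,g_k\,g_{k-1}\cdots g_1 .
\end{aligned}
$$
Both equal $1$ when $D$ is empty.

For example, $C_{++-}=\pi_{121}\pi_3^-\pi_{121}$, while $U_{++-}=\pi_{12}\pi_3^-\pi_{21}$.

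Call $g_i$ a *repeated generator* of $D$ if $2\le i\le k$ and $d_{i-1}=d_i$.

**Lemma 3.2.** *Let $D$ be a signed diagram.*

1. *Every repeated generator of $D$ commutes with $U_D$.*
2. *We have $C_D=U_DV_D=V_DU_D$, where $V_D$ is a (possibly empty) product of repeated generators of $D$.*

*Proof.* Put $\ell=g_1\cdots g_k$ and $r=g_k\cdots g_1$. If $g_i$ is repeated, then $g_{i-1}$ and $g_i$ satisfy the braid relation, so $g_i\ell=\ell g_{i-1}$ and $g_{i-1}r=rg_i$. Hence $g_i$ commutes with $\ell r=U_D$.

For the second part, apply (1) to each block $P=\{s,\ldots,t\}$ in the two halves of $C_D$. The factor $w^\epsilon_{P\setminus\{s\}}$ is a product of repeated generators, and commutes with $g_1,\ldots,g_{s-1}$. Moving these factors outward gives $C_D=A\,\ell r\,B$, where $A$ and $B$ are products of repeated generators. By the first part, we may take $V_D=AB$. $\square$

## 4. Branching

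The masked words can be built up one sign at a time.

**Lemma 4.1.** *Let $D$ have length $k<n$. Then $U_{D+}+U_{D-}=U_D$. If $D$ ends in the sign $\epsilon$, then*
$$U_{D\epsilon}=\pi_{k+1}^\epsilon\,U_D\,\pi_{k+1}^\epsilon .$$

*Proof.* We have $U_{D\pm}=g_1\cdots g_k\,\pi_{k+1}^\pm\,g_k\cdots g_1$, which gives the first claim. For the second, put $b=\pi_{k+1}^\epsilon$. Then $g_kbg_k=bg_kb$, and $b$ commutes with $g_1,\ldots,g_{k-1}$. $\square$

The next lemma is the heart of the argument.

**Lemma 4.2** (Sibling Rivalry for Masked Words). *If $D$ has length $k<n$, then*
$$U_{D+}U_{D-}=U_{D-}U_{D+}=0 .$$

*Proof.* This is clear for the empty diagram. Otherwise, let $\epsilon$ be the last sign of $D$, and set
$$q=U_D,\qquad b=\pi_{k+1}^\epsilon,\qquad x=bqb,\qquad y=q-x .$$
By Lemma 4.1, $x=U_{D\epsilon}$, and $y$ is the masked word of the other child. It suffices to prove
$$[\,q,\;bqb\,]=0. \tag{2}$$
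Indeed, (2) and $xb=x$ give $x^2=xqb=qxb=qx=xq$, and so $xy=yx=0$.

We prove (2) by induction on $k$. For $k=1$, the element $q=\pi_1^\epsilon$ is idempotent and $bqb=qbq$, so (2) holds.

Now assume (2) for $D$, with $k+1<n$, and put $c=\pi_{k+2}^\epsilon$ and $z=cxc$. For the two children of $D$, relation (2) reads
$$[x,z]=0\qquad\text{and}\qquad[\,y,\;(1-c)y(1-c)\,]=0 .$$

The element $q$ commutes with $c$, since it involves only $\pi_1,\ldots,\pi_k$. It commutes with $x$ by hypothesis, and hence with $y$ and $z$. Also $b$ commutes with $z=U_{D\epsilon\epsilon}$ by Lemma 3.2, being a repeated generator of $D\epsilon\epsilon$. Thus $z$ commutes with both $q$ and $b$, and therefore with $x$ and $y$. This proves the first relation.

For the second, expand $(1-c)y(1-c)=y-(cy+yc)+cyc$. Using $cyc=cq-z$, $[y,z]=0$ and $y^2=yq$, we get
$$
[\,y,\;(1-c)y(1-c)\,]=[y,cyc]-[y^2,c]=[y,cq]-[yq,c]=0,
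$$
since $q$ commutes with $y$ and $c$. $\square$

We can now prove Denton's theorem, together with its analogue for masked words. Recall that an element $X$ is *demipotent* if $X^m=X^{m+1}$ for some $m$.

**Theorem 4.3.** *For each full diagram $D$ there is an idempotent $I_D$ such that*
$$I_D=C_{D_1}C_{D_2}\cdots C_{D_{N-1}}=C_D^{\,m}=U_D^{\,m}\qquad\text{for all } m\ge N-1 .$$
*In particular, $C_D$ is demipotent and $I_D=C_D^N$. The $2^{N-1}$ idempotents $I_D$ are primitive and pairwise orthogonal, and their sum is $1$.*

*Proof.* For a diagram $D$ of any length $k$, define $I_D=U_D^k$, with $I_\emptyset=1$.

*Splitting.* By Lemmas 4.1 and 4.2, for $k<n$ and $m\geq 0$ we have
$$U_{D\pm}^{m+1}=(U_{D+}+U_{D-})^m\,U_{D\pm}=U_D^m\,U_{D\pm}.$$
By induction on $k$, it follows that $U_D^m=I_D$ for all $m\ge k$. So $I_D$ is idempotent, and
$$I_{D\pm}=I_DU_{D\pm}. \tag{3}$$
Hence $I_{D+}+I_{D-}=I_DU_D=I_D$, and the two summands are orthogonal by Lemma 4.2. Each branching thus splits $I_D$ into two orthogonal idempotents, which necessarily lie in $I_DHI_D$. Starting from $I_\emptyset=1$, we conclude that the $I_D$ of any fixed length are pairwise orthogonal with sum $1$.

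*Primitivity.* By the definition of $U_D$,
$$
\chi_E(I_D)=\begin{cases}1&\text{if $D$ is a prefix of $E$,}\\ 0&\text{otherwise.}\end{cases} \tag{4}
$$
In particular $I_D\neq0$. Let $D$ be full, and suppose $I_D=e+f$ with $e,f$ orthogonal idempotents. Since $\chi_D(e)\chi_D(f)=0$, we may assume $\chi_D(e)=0$. By (4), every other $\chi_E$ also kills $e=eI_D$. So $e=0$ by Lemma 2.1.

*Passing to $C_D$.* Let $D$ have any length $k$, and let $g_i$ be a repeated generator of $D$. Then $I_D(1-g_i)$ is idempotent by Lemma 3.2. By (4) it is killed by every $\chi_E$, so it is zero. Therefore $I_DV_D=I_D$, and
$$C_D^m=U_D^mV_D^m=I_D\qquad\text{for all } m\ge k.$$
Finally, for $k<n$, equation (3) gives
$$I_DC_{D\pm}=I_DU_{D\pm}V_{D\pm}=I_{D\pm}V_{D\pm}=I_{D\pm},$$
and the product formula follows by induction. $\square$

**Comparison with the Original Argument.** The branching scheme, the idea of sibling rivalry, and its use to show that powers stabilize are all Denton's. He credits the idea of branching idempotents to Lascoux. Relation (2) is the type $B$ braid relation $qbqb=bqbq$. Its passage from $(q,b)$ to $(bqb,c)$ is the classical Jucys–Murphy computation, and corresponds to the easier case in Denton's proof.

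The second identity of Lemma 4.1 also appears in that proof, but is applied there to the $C_D$, for which it can fail. For instance, $\pi_3C_{++}\pi_3=\pi_{12321}$ has length five, whereas $C_{+++}$ has length six. Denton's Sibling Rivalry Lemma is nevertheless true, since Lemmas 3.2 and 4.2 give
$$C_{D\pm}C_{D\mp}=V_{D\pm}\,U_{D\pm}U_{D\mp}\,V_{D\mp}=0 .$$
Lemma 4.2 also corrects the remark following [D2, Conjecture 2.6.1] that the masked words lack the sibling rivalry property.

## 5. Further Directions

### 5.1. The Universal Word

Denton calls a word containing every index *universal* if, for each full diagram $D$, replacing each letter $i$ by $\pi_i^{d_i}$ produces a demipotent element. For the word $(1,2,\ldots,N-1,\ldots,2,1)$ this element is $U_D$, so Theorem 4.3 proves [D2, Conjecture 2.6.1]. It also shows that $U_D$ and $C_D$ always yield the same idempotent, which Denton had observed by computer for $N\le 9$.

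### 5.2. Other Orientations and Coefficients

The automorphism $\pi_i\mapsto\pi_{N-i}$ carries Theorem 4.3 to Denton's second family, the opposite diagram demipotents. The proof also works unchanged over any nonzero commutative ring whose only idempotents are $0$ and $1$, such as $\mathbb{Z}$ or a field.

### 5.3. Remaining Questions

Three questions from [D2] are not answered here: the least power at which a given $C_D$ becomes idempotent, whether every nonzero coefficient of $I_D$ in the basis $\{\pi_\sigma\}$ is $\pm1$, and whether there is a similar formula outside type $A$. The masked words may help with the last of these, since their definition involves no longest elements.
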